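\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Fixed points of quasiperiodic Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian on $\R^{2d}$ is quasiperiodic when it is pulled back from a torus, of any dimension, by an affine map.
In this paper we decide whether the Conley--Zehnder fixed point theorem extends to such Hamiltonians with no twist or smallness hypothesis.
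This is the quasiperiodic case of the random Arnold conjecture of Pelayo and Rezakhanlou, and the answer depends on regularity.
For real-analytic Hamiltonians we prove that, for all frequencies and all phases, every ball of a fixed radius contains infinitely many fixed points or $2d+1$ fixed points with distinct actions.
For every $d\geq 3$ we construct a smooth quasiperiodic Hamiltonian whose time-one map has no fixed point for almost every phase.
The positive result rests on a uniform bound for the length of gradient trajectories of analytic quasiperiodic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hamiltonian maps have more fixed points than topology alone requires.
This principle is the content of Arnold's conjecture \cite[Appendix 9]{arnold}, which Conley and Zehnder proved for tori: a Hamiltonian diffeomorphism of $\T^{2d}$ has at least $2d+1$ fixed points with contractible orbits \cite{cz}.
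Chaperon soon gave a second proof with generating functions \cite{chaperon}, and Floer carried the theory to much larger classes of closed manifolds \cite{floer}.
On the universal cover, the theorem says that a Hamiltonian on $\R^{2d}$ which is \emph{periodic} in space has $2d+1$ fixed points in every period cell.

The first step beyond periodicity is \emph{quasiperiodicity}.
Given a function $K:[0,1]\times\T^N\longrightarrow\R$, a real $N\times 2d$ matrix $A$ (the frequencies) and a point $\theta\in\T^N$ (the phase), let
\begin{equation}\label{eq:H}
H_\theta(t,z):=K(t,\theta+Az),\qquad z\in\R^{2d},
\end{equation}
and let $\varphi_\theta:\R^{2d}\longrightarrow\R^{2d}$ be the time-one map of its Hamiltonian flow.
Any finite sum of plane waves, with arbitrary real wave vectors, has this form.
Such Hamiltonians govern stochastic webs with quasicrystalline symmetry \cite{zsuc}, and their level lines in the plane are the subject of Novikov's problem \cite{dmn}.
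Gusein-Zade studied the mean number of critical points of a quasiperiodic potential \cite{gz}, and Arnold bounded averages of this kind from above \cite{arnold2}.

Lower bounds are harder to come by, because compactness is lost.
A minimax sequence can drift to infinity, and its translates then converge to a solution for some other phase.
The set of phases reached in this way may have measure zero.
The difficulty is a real one: Spradlin constructed an almost periodic function of two variables with no local minimum \cite{spradlin}.

Pelayo and Rezakhanlou initiated a fixed point theory for symplectic maps that are stationary in space, first in dimension two \cite{pr1} and then in all dimensions \cite{pr2}.
Their \emph{random Arnold conjecture}, stated as the Meta-Goal in \cite[Section 2.2]{pr2}, predicts that a stationary ergodic symplectic diffeomorphism of $\R^{2d}$ which is homologous to the identity, and has zero mean displacement, almost surely has infinitely many fixed points.
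Their theorems in the quasiperiodic case \cite[Theorems 5.1 and 6.2]{pr2} are the closest earlier results to ours.
They concern \emph{twist} maps, such as those generated by sufficiently small Hamiltonians, and almost every phase.
They also carry a regularity hypothesis, which holds when $A$ is Diophantine and $K$ is smooth enough.
Removing the twist condition is left open there.
The purpose of this paper is to answer the resulting question: \emph{for $K$ of arbitrary size, must $\varphi_\theta$ have infinitely many fixed points for almost every $\theta$?}

\subsection{Contributions}
We begin by supplying the missing compactness.
A theorem of {\L}ojasiewicz \cite{loj} says that \emph{bounded} gradient trajectories of an analytic function have finite length.
We show that for an analytic quasiperiodic function on $\R^n$ \emph{all} gradient trajectories have finite length, with a bound that depends neither on the starting point nor on the phase (Theorem \ref{thm:length}).
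Behind this lies a combinatorial property of o-minimal structures: a definable quantity cannot decrease strictly along arbitrarily long walks that stay in a bounded set and take their steps from a finite list (Theorem \ref{thm:walks}).
No arithmetic condition on the steps is involved.

Second, we use this bound to answer the question affirmatively for analytic Hamiltonians, with Arnold's count and without exceptional phases (Section \ref{sec:analytic}):

\begin{theorem*}
Let $K$ be real-analytic and let $A$ be any real $N\times 2d$ matrix.
There is $R>0$ so that, for every $\theta\in\T^N$, every closed ball of radius $R$ in $\R^{2d}$ contains infinitely many fixed points of $\varphi_\theta$, or $2d+1$ fixed points with pairwise distinct actions.
\end{theorem*}

Third, we show that smoothness is not enough, even when the frequencies are as badly approximable as $\sqrt2$ (Section \ref{sec:smooth}):

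\begin{theorem*}
Let $d\geq3$ and $N=2d+2$.
There are a $C^\infty$ function $K$, $1$-periodic in time, and a matrix $A$ with entries in $\{0,1,\sqrt2\}$ and $A\R^{2d}$ dense in $\T^N$, so that $\varphi_\theta$ has no fixed point for almost every $\theta\in\T^N$.
\end{theorem*}

Thus the random Arnold conjecture holds for all analytic quasiperiodic Hamiltonians, and is false for smooth ones.
Our construction needs six dimensions, and we do not decide the smooth case for $d=1,2$.

\subsection{Organization}
Section \ref{sec:prelim} collects the background on Hamiltonian flows, definable sets and minimal systems.
Section \ref{sec:walks} treats walks in definable sets, and Section \ref{sec:gradient} applies the outcome to gradient trajectories.
The fixed point theorem is proved in Section \ref{sec:analytic}.
Section \ref{sec:smooth} contains the smooth counterexample, and can be read independently of Sections \ref{sec:walks}--\ref{sec:analytic}.

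\subsection{Notation}
We write $\T^N=\R^N/\Z^N$, with its Lebesgue probability measure, and identify functions on $\T^N$ with their periodic lifts.
The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$.
Smooth means $C^\infty$ and analytic means real-analytic; a function on a closed set is analytic if it is so on a neighborhood.

\section{Preliminaries}\label{sec:prelim}
Here we fix our conventions and state the known results on which the proofs depend.

\subsection{Quasiperiodic Hamiltonian flows}\label{sec:ham}
For $z=(q,p)\in\R^d\times\R^d$, Hamilton's equations are $\dot q=\partial_pH$ and $\dot p=-\partial_qH$, or $\dot z=J\nabla H$.
For the Hamiltonian in Eq. (\ref{eq:H}) they read
\begin{equation}\label{eq:X}
\dot z=X(t,\theta+Az),\qquad X:=JA^{\mathsf T}\nabla K.
\end{equation}
The \emph{action} of a fixed point of $\varphi_\theta$ is $\int_0^1(p\cdot\dot q-H_\theta)\,dt$, computed along its orbit.

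The sets $\theta+A\R^{2d}\subset\T^N$ are called \emph{leaves}.
If $A^{\mathsf T}m\neq0$ for all nonzero $m\in\Z^N$, then by the theorems of Kronecker and Weyl every leaf is dense, and every measurable union of leaves has measure $0$ or $1$.
In this case $\varphi_\theta$, with $\theta$ uniformly distributed, is a stationary ergodic random Hamiltonian diffeomorphism.

\begin{remark}\label{rmk:mean}
Its mean displacement is zero, as the random Arnold conjecture requires.
Indeed, $\varphi_\theta(0)=\int_0^1X(t,\vartheta(t))\,dt$, where $\dot\vartheta=AX(t,\vartheta)$ and $\vartheta(0)=\theta$.
This flow on $\T^N$ preserves measure because $AJA^{\mathsf T}$ is skew-symmetric, and $X(t,\cdot)$ has mean zero.
\end{remark}

We will need a weak form of Yorke's bound on periods \cite{yorke}.

\begin{lemma}\label{lem:yorke}
Let $Y$ be a vector field with Lipschitz constant $\lambda<1$ on a subset of Euclidean space.
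Then every trajectory $\gamma$ of $Y$, defined on $[0,1]$ and with $\gamma(0)=\gamma(1)$, is constant.
\end{lemma}
\begin{proof}
Since $\dot\gamma(t)=\int_0^1\big(Y(\gamma(t))-Y(\gamma(s))\big)\,ds$, we have $\max|\dot\gamma|\leq\lambda\max|\dot\gamma|$.
\end{proof}

\subsection{Definable sets}\label{sec:definable}
Throughout, \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an}}$, with real parameters allowed.
Semialgebraic sets are definable, and so are analytic functions on compact boxes.
The class of definable sets is closed under Boolean operations, products and projections, hence under first-order definitions.
A \emph{definable family} is the collection of fibers of a definable set under a coordinate projection.
The following facts can be found in \cite{vdd, vddm}.

\begin{prop}\label{prop:omin}
\leavevmode
\begin{enumerate}
\item A definable subset of $\R$ has finite boundary, and a definable map of one variable is $C^1$ outside a finite set.
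\item In a definable family of finite sets, the cardinalities are bounded.
\item In a definable family of nonempty sets, one can choose a point in each member as a definable function of the parameter.
\item A definable set $P$ is a finite disjoint union of connected definable $C^1$ submanifolds, called cells, and $\dim P$ is their largest dimension. If $P\neq\emptyset$, then $\dim(\overline P\smallsetminus P)<\dim P$.
\end{enumerate}
\end{prop}

Part (4) has three consequences that we will use.
Taking closures preserves dimension.
The boundary of a definable subset of $\R^m$ has dimension less than $m$.
Finally, a definable set of dimension $e$ becomes an $e$-dimensional $C^1$ submanifold once we remove a closed definable set of smaller dimension.
We also need the theorem on Hausdorff limits.

\begin{prop}[\cite{vddlimit, ls}]\label{prop:hausdorff}
Let $Y_1,Y_2,\ldots$ be nonempty members of a definable family of compact subsets of a cube, with $\dim Y_k\leq e$ for all $k$.
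If $Y_k$ converges to a compact set $Y$ in the Hausdorff distance, then $Y$ is definable and $\dim Y\leq e$.
\end{prop}

\subsection{Minimal systems}\label{sec:minimal}
A homeomorphism $\sigma$ of a nonempty compact metric space has a \emph{minimal set}: a nonempty closed invariant set $M$ in which every orbit is dense \cite[Chapter 5]{walters}.
If $U$ is a nonempty open subset of $M$, then finitely many of the sets $\sigma^kU$, $k\in\Z$, cover $M$.

\section{Walks in definable sets}\label{sec:walks}
Let $S\subset\R^m$ be finite.
An \emph{$S$-walk} is a finite or infinite sequence $(y_j)$ in $\R^m$ with $y_{j+1}-y_j\in S$ for all $j$.
We first show that if a definable set with empty interior carries infinite walks, then it carries some that are confined to finitely many parallel affine subspaces.
Let $\sigma$ denote the shift of sequences indexed by $\Z$.

\begin{lemma}\label{lem:flat}
Let $Y\subset\R^m$ be compact and definable, with $\dim Y<m$.
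Let $\Omega\subset Y^\Z$ be a nonempty set of $S$-walks, closed in the product topology, with $\sigma\Omega=\Omega$.
Then some $\omega\in\Omega$ is contained in finitely many cosets of a proper linear subspace $W\subset\R^m$.
\end{lemma}

\begin{proof}
Let $M\subset\Omega$ be a minimal set, and let $\pi(\omega)=\omega_0$.
Choose a nonempty open set $U\subset M$ and a definable set $P\supset\pi(U)$ so that $e=\dim P$ is as small as possible.
Then $e<m$, and
\begin{equation}\label{eq:minimal}
\text{$\pi$ maps no nonempty open subset of $M$ into a definable set of dimension $<e$.}
\end{equation}
Let $Z$ be a closed definable set of dimension less than $e$ for which $P\smallsetminus Z$ is an $e$-dimensional $C^1$ submanifold.
By (\ref{eq:minimal}) the open set $U\smallsetminus\pi^{-1}(Z)$ is nonempty.
We may therefore assume that $P$ itself is such a submanifold.
The linear subspace
\[
T(\omega):=T_{\pi(\omega)}P\subset\R^m
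\]
then depends continuously on $\omega\in U$.

We claim that $T(\omega)=T(\sigma^k\omega)$ whenever $\omega$ and $\sigma^k\omega$ both lie in $U$.
Suppose not, and let $s=\omega_k-\omega_0$.
Since $S$ is finite, each step of a walk is a locally constant function on $M$.
Hence $\omega$ has an open neighborhood $U'\subset U\cap\sigma^{-k}U$ on which $\omega'_k-\omega'_0=s$ and $T(\omega')\neq T(\sigma^k\omega')$.
It follows that $\pi(U')$ lies in the definable set
\[
Z'=\{y\in P\cap(P-s)\mid T_yP\neq T_y(P-s)\}.
\]
By (\ref{eq:minimal}), $Z'$ contains a cell of dimension $e$.
This cell lies in the two $e$-dimensional submanifolds $P$ and $P-s$, so it has the same tangent spaces as both.
This contradicts the definition of $Z'$, and proves the claim.

Since orbits are dense in $M$, the claim shows that $T$ is constant on $U$.
Let $W$ be its value, so that $\pi(U)$ lies in the definable set $\{y\in P\mid T_yP=W\}$.
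Each cell of this set is connected and has its tangent spaces inside $W$, and thus lies in one coset of $W$.
So $\pi(U)$ lies in finitely many cosets.
The same is true of $\pi(M)$, because $M$ is covered by finitely many sets $\sigma^kU$, and each $\pi(\sigma^kU)$ lies in finitely many translates of $\pi(U)$.
Any $\omega\in M$ now has the required property.
\end{proof}

\begin{definition}
Let $X\subset\R^m$ be bounded, and let $V_{p,y}$, for $p\in\R^l$ and $y\in\R^m$, be a definable family of finite subsets of $\R$.
An $S$-walk $y_1,\ldots,y_\ell$ in $X$ is \emph{descending} if there are a parameter $p$ and numbers $v_j\in V_{p,y_j}$ with
\[
v_1>v_2>\cdots>v_\ell.
\]
\end{definition}

Our application involves no parameter $p$, but the induction below does.

\begin{theorem}\label{thm:walks}
For any $S$, $X$ and $V$ as above, the number of points in a descending walk is bounded.
\end{theorem}

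\begin{proof}
We use induction on $m$.
Let $r$ bound the cardinalities of the sets $V_{p,y}$.
If $m=0$, then a descending walk has at most $r$ points.
Now let $m\geq1$, enlarge $X$ to a closed cube, and suppose that there are arbitrarily long descending walks.

Given $k\geq1$, take one with $k(2k+1)$ points and parameter $p$, and cut it into $k$ consecutive blocks of $2k+1$ points.
The values $v_j$ in each block span a closed interval $I$, and these $k$ intervals are pairwise disjoint.
Each block lies in the corresponding set
\[
X_{p,I}=\{y\in X\mid V_{p,y}\cap I\neq\emptyset\},
\]
and no point belongs to more than $r$ of these $k$ sets.
Hence one of them, say $X_k$, has volume at most $r\operatorname{vol}(X)/k$.
Index its block as $(y^k_j)_{|j|\leq k}$.

The boundaries $\partial X_k$ are nonempty compact sets of dimension less than $m$.
They belong to one definable family, whose parameters are $p$ and the endpoints of $I$.
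Since $\operatorname{vol}(X_k)\to0$, the largest distance from a point of $X_k$ to $\partial X_k$ tends to zero.
Pass to a subsequence along which $\partial X_k$ has a Hausdorff limit $Y$, and $y_j^k$ has a limit $y_j$ for each $j\in\Z$.
Then $y_j\in Y$, and by Proposition \ref{prop:hausdorff} the set $Y$ is definable of dimension less than $m$.

Let $\Omega\subset Y^\Z$ be the set of sequences in which every finite segment is a translate of a descending walk.
It is shift invariant, and it is closed because $S$ is finite.
It contains $(y_j)_{j\in\Z}$, since each step $y^k_{j+1}-y^k_j$ is eventually constant in $k$.
By Lemma \ref{lem:flat} there are $\omega\in\Omega$, a proper subspace $W$ and vectors $b_1,\ldots,b_c$ so that
\[
\omega_j=b_{i(j)}+w_j,\qquad w_j\in W,\quad j\in\Z.
\]
The sequence $(w_j)$ is bounded, and its steps lie in a finite set.
Consider the definable family of finite sets
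\[
V'_{(p,a),w}=\bigcup_{i=1}^cV_{p,\,a+b_i+w},\qquad (p,a)\in\R^l\times\R^m,\quad w\in W.
\]
For every $\ell$ there is $(p,a)$ so that $\omega_1+a,\ldots,\omega_\ell+a$ is descending with parameter $p$.
Then $w_1,\ldots,w_\ell$ is descending for $V'$, with parameter $(p,a)$.
As $\dim W<m$, this contradicts the inductive hypothesis.
\end{proof}

\begin{remark}
Only Propositions \ref{prop:omin} and \ref{prop:hausdorff} were used, so Theorem \ref{thm:walks} holds in every o-minimal expansion of the real field.
\end{remark}

\section{The gradient trajectories of quasiperiodic functions}\label{sec:gradient}
We now convert a long gradient trajectory into a long descending walk.
To do so we attach to each cube a finite set of levels, one of which must be crossed by any trajectory that travels a unit distance in the cube.
The proof compares trajectories with a curve of points where the gradient is smallest on each level.
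This idea is due to Kurdyka \cite{kurdyka} and to D'Acunto and Kurdyka \cite{dk}.

\begin{lemma}\label{lem:levels}
Let $Y\subset\R^N$ and $B\subset\R^s$ be compact boxes, let $f$ be analytic on $Y\times B$, and write $f_y=f(y,\cdot)$.
There is a definable family of finite sets $V_y\subset\R$, $y\in Y$, with the following property.
If $\gamma\subset B$ is a compact arc of length $1$ in a trajectory of $-\nabla f_y$, then $f_y(\gamma)$ meets $V_y$.
\end{lemma}

\begin{proof}
For $c\in f_y(B)$ choose, definably in $(y,c)$, a point $\tau_y(c)$ that minimizes $|\nabla f_y|$ on $B\cap f_y^{-1}(c)$.
Let $V_y$ consist of the endpoints of the interval $f_y(B)$, the points of this interval near which $\tau_y$ is not $C^1$, and the boundary points of the sets
\[
\{c\mid\tau_{y,i}'(c)\text{ exists and is}\geq0\},\qquad \{c\mid\tau_{y,i}(c)\geq j/(2s)\}.
\]
Here $1\leq i\leq s$ indexes the coordinates and $j\in\Z$.
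Only finitely many $j$ matter, since $B$ is bounded.
By Proposition \ref{prop:omin} this is a definable family of finite sets.

Suppose that the interval $I=f_y(\gamma)$ misses $V_y$.
Then $\tau_y$ is $C^1$ on $I$, and each of its coordinates is monotone and varies by at most $1/(2s)$.
Hence $\int_I|\tau_y'|\leq1/2$.
Differentiating $f_y(\tau_y(c))=c$ gives $|\nabla f_y(\tau_y(c))|\,|\tau_y'(c)|\geq1$.
The arc $\gamma$ contains no critical point, so it can be parametrized by the value $c$ of $f_y$, and
\[
1=\int_I\frac{dc}{|\nabla f_y(\gamma(c))|}\leq\int_I\frac{dc}{|\nabla f_y(\tau_y(c))|}\leq\int_I|\tau_y'(c)|\,dc\leq\frac12,
\]
which is absurd.
\end{proof}

In view of the next section we allow auxiliary variables $\xi$, in which no recurrence is assumed.

\begin{theorem}\label{thm:length}
Let $F:\T^N\times\R^k\longrightarrow\R$ be analytic, let $A$ be a real $N\times n$ matrix, and put
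\[
f_\theta(x,\xi)=F(\theta+Ax,\xi),\qquad (x,\xi)\in\R^n\times\R^k.
\]
For every $\rho>0$ there is $L>0$ so that, for all $\theta\in\T^N$, every arc of a trajectory of $-\nabla f_\theta$ contained in $\R^n\times[-\rho,\rho]^k$ has length at most $L$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:levels} to the functions $f_y$, with $Y=[0,1]^N$ and $B=[-2,2]^n\times[-\rho,\rho]^k$.
Set $V_y=\emptyset$ for $y\notin Y$.

Take an arc as in the statement, of length at least $2\ell$.
For $1\leq j\leq\ell$, let $\gamma_j$ be its part between arclengths $2j-2$ and $2j-1$.
Let $m_j\in\Z^n$ be the coordinatewise integer part of the $x$-component of the first point of $\gamma_j$, and let $y_j\in[0,1)^N$ represent $\theta+Am_j$.
Since
\[
f_\theta(m_j+x,\xi)=f_{y_j}(x,\xi),
\]
the translate $\gamma_j-(m_j,0)$ is an arc in $B$ of a trajectory of $-\nabla f_{y_j}$.
Hence there is $v_j\in V_{y_j}\cap f_\theta(\gamma_j)$.
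The arcs $\gamma_j$ are disjoint and $f_\theta$ decreases strictly along the trajectory, so $v_1>\cdots>v_\ell$.

Moreover $|m_{j+1}-m_j|_\infty\leq3$, and so $y_{j+1}-y_j$ lies in the finite set
\[
S=[-1,1]^N\cap\big\{Am+m'\;\big|\; m\in\Z^n,\ |m|_\infty\leq3,\ m'\in\Z^N\big\}.
\]
Thus $y_1,\ldots,y_\ell$ is a descending $S$-walk in $Y$.
None of $S$, $Y$ and $V$ depends on $\theta$ or on the arc, so Theorem \ref{thm:walks} bounds $\ell$ uniformly.
\end{proof}

A forward trajectory of finite length converges, and its limit is a zero of the vector field.
The case $k=0$ therefore gives:

\begin{corollary}
The gradient trajectories of an analytic quasiperiodic function $x\mapsto F(\theta+Ax)$ on $\R^n$ have uniformly bounded length, and they all converge to critical points.
In particular, this holds for every finite sum $\sum_ja_j\cos(\lambda_j\cdot x+b_j)$ with $\lambda_j\in\R^n$.
\end{corollary}

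\section{The fixed points of analytic quasiperiodic Hamiltonians}\label{sec:analytic}
In this section $K$ is analytic.
We express the fixed points of $\varphi_\theta$ as the critical points of a function covered by Theorem \ref{thm:length}, and then count them over a bounded region.

\subsection{The generating function}
We use Chaperon's method of broken trajectories \cite{chaperon}.
The point to check is that it preserves quasiperiodicity and analyticity for every $A$.
No small divisors appear, because each generating function is given by an action integral.

\begin{lemma}\label{lem:gf}
There are a space $\R^k=\R^{k_+}\times\R^{k_-}$, an analytic function $G:\T^N\times\R^k\longrightarrow\R$ with bounded first derivatives, and a linear map $\Lambda:\R^k\longrightarrow\R^{2d}$ with the following property.
For every $\theta$, the map $(x,\xi)\mapsto x+\Lambda\xi$ is a bijection from the critical points of
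\begin{equation}\label{eq:gf}
f_\theta(x,\xi)=\tfrac12|\xi_+|^2-\tfrac12|\xi_-|^2+G(\theta+Ax,\xi)
\end{equation}
to the fixed points of $\varphi_\theta$, and each critical value is the action of the corresponding fixed point.
\end{lemma}

\begin{proof}
Let $r\geq2$ be an integer.
For $0\leq j<r$ let $\psi_j$ be the flow of $H_\theta$ from time $j/r$ to time $(j+1)/r$, and write $(Q,P)=\psi_j(q,p)$.
By Eq. (\ref{eq:X}), the solution that passes through $z$ at time $j/r$ is $z+u_j(t,\theta+Az)$, where $u_j(\cdot,\vartheta)$ solves
\[
\dot u=X(t,\vartheta+Au),\qquad u(j/r)=0.
\]
Thus $u_j$ is analytic on $[j/r,(j+1)/r]\times\T^N$, and $u_j(t,\cdot)$ has $C^1$ norm $O(1/r)$.
Let $\nu_j(\vartheta)\in\R^d$ be the $q$-component of $u_j((j+1)/r,\vartheta)$.
Fix $r$ so large that the maps
\[
(q,p)\mapsto(Q,p)\qquad\text{and}\qquad\chi_j(\vartheta)=\vartheta+A(\nu_j(\vartheta),0)
\]
differ from the identity by maps with Lipschitz constant less than $1$.
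They are then analytic diffeomorphisms of $\R^{2d}$ and $\T^N$, respectively.

The action $a_j(q,p)=\int_{j/r}^{(j+1)/r}\big(p(t)\cdot\dot q(t)-H_\theta\big)\,dt$ of the solution starting at $(q,p)$ satisfies $da_j=P\cdot dQ-p\cdot dq$.
Put
\[
w_j=p\cdot(Q-q)-a_j=\int_{j/r}^{(j+1)/r}\big(H_\theta-(p(t)-p)\cdot\dot q(t)\big)\,dt.
\]
The last integral is an analytic function of $\theta+A(q,p)\in\T^N$, and hence of $\chi_j(\theta+A(q,p))=\theta+A(Q,p)$.
In the coordinates $(Q,p)$ we therefore have $w_j(Q,p)=W_j(\theta+A(Q,p))$, with $W_j$ analytic on $\T^N$ and independent of $\theta$.
Since $dw_j=(Q-q)\cdot dp-(P-p)\cdot dQ$, the relation $(Q,P)=\psi_j(q,p)$ is equivalent to
\begin{equation}\label{eq:step}
Q-q=\partial_pw_j(Q,p),\qquad P-p=-\partial_Qw_j(Q,p).
\end{equation}

For a cyclic sequence $z_j=(q_j,p_j)$, $j\in\Z/r\Z$, let
\[
\mathcal A=\sum_jp_j\cdot(q_{j+1}-q_j)-\sum_jW_j\big(\theta+A(q_{j+1},p_j)\big).
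\]
By Eq. (\ref{eq:step}), the sequence is critical for $\mathcal A$ exactly when $z_{j+1}=\psi_j(z_j)$ for all $j$.
Such sequences correspond bijectively to the fixed points $z_0$ of $\varphi_\theta$, and on them $\mathcal A=\sum_ja_j(z_j)$ is the action.

The first sum in $\mathcal A$ is a quadratic form whose null space consists of the constant sequences $(x,\ldots,x)$.
On a complement of this space choose linear coordinates $\xi=(\xi_+,\xi_-)$ in which the form is $\frac12|\xi_+|^2-\frac12|\xi_-|^2$.
Then $z_j=x+\Lambda_j\xi$ for linear maps $\Lambda_j$, and $\mathcal A$ takes the form in Eq. (\ref{eq:gf}).
The first derivatives of $G$ are bounded because those of the $W_j$ are.
Take $\Lambda=\Lambda_0$.
\end{proof}

\subsection{Counting critical points}
Conley and Zehnder obtain their count from the cup-length of the torus \cite{cz}.
Once trajectories are known to be short, the $n$ pairs of opposite faces of a large cube can take over the role of the $n$ generators of cohomology.

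\begin{lemma}\label{lem:count}
Let $f(x,\xi)=\frac12|\xi_+|^2-\frac12|\xi_-|^2+g(x,\xi)$ be smooth on $\R^n\times\R^k$, with $|\nabla g|<\rho$.
Suppose that every arc of a trajectory of $-\nabla f$ contained in
\[
E=\{(x,\xi)\mid|\xi_+|\leq\rho,\ |\xi_-|\leq\rho\}
\]
has length at most $L$.
Then the set $E\cap\{|x|_\infty\leq2L+2\}$ contains infinitely many critical points of $f$, or $n+1$ critical points with pairwise distinct values.
\end{lemma}

\begin{proof}
The flow $\phi_t$ of $-\nabla f$ is complete, since $\nabla f$ grows at most linearly.
Along it, $|\xi_+|$ decreases strictly wherever $|\xi_+|\geq\rho$, and $|\xi_-|$ increases strictly wherever $|\xi_-|\geq\rho$.
In particular, all critical points lie in $E$.
Let $a=L+1$, let
\[
D=\{(x,\xi)\mid|x|_\infty\leq a,\ \xi_+=0,\ |\xi_-|\leq\rho\},
\]
and let $D_0\subset D$ be the compact set of points whose forward trajectory stays in $E$.

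We claim that if $u:D\longrightarrow\R^n$ is continuous and $u_i=\pm1$ on the face $x_i=\pm a$, for each $i$, then $u$ vanishes somewhere on $D_0$.
Indeed, for $t\geq0$ the map
\[
\Theta_t:D\longrightarrow\R^n\times\R^{k_-},\qquad\Theta_t(\zeta)=\big(u(\zeta),\xi_-(\phi_t\zeta)\big)
\]
has no zero on the boundary of $D$.
Neither does the linear homotopy from $\Theta_0$ to the map $(x,\xi_-)$.
Hence $\Theta_t$ has degree one, and so it has a zero $\zeta_t$.
The trajectory of $\zeta_t$ stays in $E$ during $[0,t]$, by the monotonicity properties above.
Any limit point of $\zeta_t$, as $t\to\infty$, is thus a zero of $u$ in $D_0$.

Suppose now that the lemma fails, and let $C$ be the set of critical points with $|x|_\infty\leq2L+1$.
Then $C$ is finite, its points are isolated critical points, and $f(C)\subset\{c_1,\ldots,c_n\}$ for some numbers $c_i$.
Every forward trajectory from $D_0$ has length at most $L$, and so converges to a point of $C$.

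Choose $0<\delta<1$ so that the closed $\delta$-balls about the points $e\in C$ are disjoint and contain no other critical points.
Choose $\kappa>0$ so that $|\nabla f|\geq\kappa$ on the shells $\delta/2\leq|\zeta-e|\leq\delta$.
Put
\[
O_e=\big\{\zeta\;\big|\;|\zeta-e|<\delta/2,\ |f(\zeta)-f(e)|<\kappa\delta/4\big\},
\]
and let $U_e$ be the set of points of $D_0$ whose forward trajectory meets $O_e$.
These sets form an open cover of $D_0$, with two properties.
\begin{enumerate}
\item If $e\neq e'$ and $f(e)=f(e')$, then $U_e\cap U_{e'}=\emptyset$. Indeed, a trajectory that passes from one of $O_e$, $O_{e'}$ to the other crosses a shell, and in doing so lowers $f$ by at least $\kappa\delta/2$.
\item No $U_e$ meets two opposite faces $x_i=\pm a$, because it lies within distance $L+\delta/2<a$ of $e$.
\end{enumerate}
Shrink this cover to a cover by compact sets $D_e\subset U_e$.
Fix $i$, and consider the sets $D_e$ with $f(e)=c_i$.
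Let $u_i=1$ on the face $x_i=a$ and on those of these sets that meet it.
Let $u_i=-1$ on the face $x_i=-a$ and on the remaining ones.
By (1) and (2) the two closed sets involved are disjoint, so $u_i$ extends continuously to $D$.
At each point of $D_0$ some $u_i$ equals $\pm1$, which contradicts the claim.
\end{proof}

Putting the pieces together, we obtain the fixed point theorem.

\begin{theorem}\label{thm:main}
Let $K$ be analytic and let $A$ be any real $N\times 2d$ matrix.
There is $R>0$ so that, for every $\theta\in\T^N$, every closed ball of radius $R$ in $\R^{2d}$ contains infinitely many fixed points of $\varphi_\theta$, or $2d+1$ fixed points with pairwise distinct actions.
\end{theorem}

\begin{proof}
Let $f_\theta$ and $\Lambda$ be as in Lemma \ref{lem:gf}.
Choose $\rho$ larger than the supremum, over all $\theta$, of the norm of the gradient of $(x,\xi)\mapsto G(\theta+Ax,\xi)$.
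Let $L$ be given by Theorem \ref{thm:length}.
Lemma \ref{lem:count}, with $n=2d$, then gives the conclusion for every $\theta$ in the ball centered at the origin of radius
\[
R=(2L+2)\sqrt{2d}+2\rho\|\Lambda\|.
\]
Translation by $z_0$ conjugates $\varphi_{\theta+Az_0}$ to $\varphi_\theta$ and preserves the actions of closed orbits.
Hence the conclusion holds for balls with any center.
\end{proof}

\begin{remark}
When $N=2d$ and $A$ is the identity, the action is invariant under $\Z^{2d}$, and Theorem \ref{thm:main} recovers the $2d+1$ fixed points on $\T^{2d}$ for analytic Hamiltonians.
When $N>2d$ and the leaves are dense, $R$ cannot depend on $A$ alone.
Indeed, for $K=\cos(2\pi m\cdot\vartheta)$ with $m\in\Z^N\smallsetminus\{0\}$, the fixed points form parallel hyperplanes at distance $1/(2|A^{\mathsf T}m|)$, and $|A^{\mathsf T}m|$ can be arbitrarily small.
\end{remark}

\section{Smooth Hamiltonians: how to remove every fixed point?}\label{sec:smooth}
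On an open manifold, critical points can be pushed away to infinity; see for instance \cite{phillips}.
We will do this on almost all leaves at once.
For the limit to be continuous, each critical point has to travel inside its own level set, which is impossible for a strict local extremum.
We therefore add variables in which the function is an indefinite quadratic form, and in Section \ref{sec:transplant} we build a Hamiltonian that provides such variables at all of its fixed points.

In Sections \ref{sec:sweep} and \ref{sec:function} we work on $\T^4=\T^2\times\T^2$, with leaves $\theta+\iota(\R^2)$, where
\[
\iota(x)=(x,\sqrt2\,x),\qquad x\in\R^2.
\]
Each leaf is identified with the Euclidean plane through $x$.
The set
\[
\Pi=\{\theta\in\T^4\mid2\theta_1=2\theta_2=0\}
\]
is a compact surface transverse to the leaves.

\subsection{Sweeping the leaves}\label{sec:sweep}
The first step moves $\Pi$ out of a sequence of ever larger Rokhlin towers, never disturbing the earlier ones.

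\begin{lemma}\label{lem:sweep}
There are compact sets $C_1\subset C_2\subset\cdots\subset\T^4$, and a smooth time-dependent vector field tangent to the leaves, with flow $(\Phi_s)_{s\geq0}$, so that:
\begin{enumerate}
\item $\Phi_k(\Pi)\cap C_k=\emptyset$ for every $k$;
\item $\Phi_s^{-1}=\Phi_k^{-1}$ on $C_k$ for all $s\geq k$;
\item for almost every $\theta$, the leaf of $\theta$ is contained in $\bigcup_k\operatorname{int}C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a point of the plane is \emph{trapped} by a closed set if it does not lie in an unbounded component of the complement.
If a point is trapped by a locally finite union of closed squares, then it is trapped by a single component of that union.
This is because the outer boundary of a bounded polygonal domain is connected.

Starting from $C_0=\emptyset$ and $\Phi_0=\mathrm{id}$, we construct $C_k$ and $(\Phi_s)_{s\leq k}$ so that, in every leaf:
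\begin{itemize}
\item[(a)] $C_k$ is a locally finite union of closed squares, whose components have diameter at most some $r_k$ independent of the leaf;
\item[(b)] no point of $\Pi_k:=\Phi_k(\Pi)$ is trapped by $C_k$.
\end{itemize}
Note that (b) implies (1).
Given these data, fix $R>r_k+k+1$.
Let $B_R=[-R,R]^2$ and $\Delta=[0,1/(24R)]^2$.
Since $\operatorname{dist}(\sqrt2\,m,\Z)>1/(4|m|)$ for all nonzero integers $m$, the map
\[
B_{3R}\times\Delta\longrightarrow\T^4,\qquad(x,y)\mapsto(x,\sqrt2\,x+y)
\]
is an embedding.
It preserves measure and sends each slice $B_{3R}\times\{y\}$ into a leaf.
We use it as a chart.

The slice at $y$ contains finitely many points of $\Pi_k$.
By (b), each of those in $B_{2R}$ can be joined to the outside of $B_{2R}$ by an arc in $\operatorname{int}B_{3R}\smallsetminus C_k$.
Move them out one at a time, along arcs that avoid the other points.
This gives an isotopy of the slice, compactly supported in $\operatorname{int}B_{3R}\smallsetminus C_k$, after which no point of $\Pi_k$ is left in $B_{2R}$.
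As $C_k$ and $\Pi_k$ are compact, the same isotopy has these properties on all nearby slices.
We can therefore divide $\Delta$ into finitely many equal squares $\Delta_i$, and find isotopies $(g^i_t)_{0\leq t\leq1}$, with $g^i_0=\mathrm{id}$, that have these properties for all $y\in\Delta_i$.

Let $\Delta_i'$ be the closed square concentric with $\Delta_i$ and of half the side.
Let $\beta_i:\Delta\longrightarrow[0,1]$ be smooth, supported in $\operatorname{int}\Delta_i$, and equal to $1$ on $\Delta_i'$.
Define
\[
g_t(x,y)=\big(g^i_{t\beta_i(y)}(x),y\big)\quad\text{on }B_{3R}\times\Delta_i,
\]
and let $g_t$ be the identity outside the chart.
Reparametrize $t$ so that $g_t$ is stationary near $t=0$ and $t=1$, and put
\[
\Phi_{k+t}=g_t\circ\Phi_k,\qquad C_{k+1}=C_k\cup\bigcup_iB_R\times\Delta_i'.
\]
Each $g_t$ is the identity on $C_k$, which gives (2).

In any leaf, the new squares $B_R$ have pairwise disjoint triples $B_{3R}$.
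Since $r_k<R$, a component of $C_{k+1}$ is either a component of $C_k$, or lies in the double $B_{2R}$ of a new square.
This gives (a).
The isotopy $g_t$ keeps each point in its component of the complement of $C_k$, so no component of the first kind traps a point of $\Pi_{k+1}$.
No component of the second kind does either, because $\Pi_{k+1}$ misses the doubles of the new squares.
This gives (b), and completes the induction.

Finally, the set $T_k=\bigcup_iB_{R/2}\times\operatorname{int}\Delta_i'$ has measure $R^2\cdot\frac14(24R)^{-2}=48^{-2}$.
If $\theta\in T_k$, then $\theta+\iota(x)\in\operatorname{int}C_{k+1}$ whenever $|x|_\infty\leq k/2$.
The points that lie in infinitely many $T_k$ form a set of measure at least $48^{-2}$, and their leaves are contained in $\bigcup_k\operatorname{int}C_k$.
The union of all leaves with this property is measurable, since its complement is $\sigma$-compact.
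Having positive measure, it has measure one.
\end{proof}

\subsection{A function without critical points}\label{sec:function}
The sweeping will produce a function that is only continuous on a compact singular set.
The next lemma restores smoothness, by a summation of the kind used to construct Lyapunov functions \cite{conley}.

\begin{lemma}\label{lem:smooth}
Let $M$ be a manifold and let $\Sigma\subset M$ be compact.
Let $G:M\longrightarrow\R$ be continuous, smooth on $M\smallsetminus\Sigma$, and with $G(\Sigma)$ finite.
Suppose that $V$ is a smooth vector field on $M\smallsetminus\Sigma$ with $VG=1$.
Then there is a smooth function $F$ on $M$, equal to $G$ outside a compact set, with $VF>0$ on $M\smallsetminus\Sigma$.
\end{lemma}

\begin{proof}
Let $O$ be a relatively compact open neighborhood of $\Sigma$.
Take a smooth function $\chi_0:M\longrightarrow[0,1]$ supported in $O$ and equal to $1$ near $\Sigma$, and a compact neighborhood $T\subset O\smallsetminus\Sigma$ of $\operatorname{supp}d\chi_0$.
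For small $\eta>0$, let $M_\eta$ be the set where $G$ is at distance less than $\eta$ from $G(\Sigma)$.
For $\zeta\in T\cap M_\eta$, let $c$ be the point of $G(\Sigma)$ nearest to $G(\zeta)$, and let $\pi(\zeta)$ be obtained by following $V$ from $\zeta$ for time $c-G(\zeta)$.

Define $\chi$ on $M_\eta$ to be $\chi_0\circ\pi$ in $T$, and $\chi_0$ outside $T$.
If $\eta$ is small, then trajectories of duration less than $\eta$ that start near $\partial T$ miss $\operatorname{supp}d\chi_0$, so the two formulas agree near $\partial T$.
Thus $\chi$ is smooth, equals $1$ near $\Sigma$, vanishes outside $O$, and satisfies $V\chi=0$.

Let $h:\R\longrightarrow\R$ be smooth and nondecreasing, constant near each point of $G(\Sigma)$, and equal to the identity at distance at least $\eta/2$ from $G(\Sigma)$.
Put
\[
F_O=(1-\chi)G+\chi\,h(G)\quad\text{on }M_\eta,
\]
and $F_O=G$ elsewhere.
This function is locally constant near $\Sigma$, and hence smooth on $M$.
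It equals $G$ outside $O$.
On $M_\eta\smallsetminus\Sigma$ we have $VF_O=1-\chi+\chi h'(G)$, so $VF_O\geq0$ on all of $M\smallsetminus\Sigma$.

Now take neighborhoods $O_1\supset O_2\supset\cdots$ whose closures intersect in $\Sigma$.
Choose weights $\epsilon_i>0$ with sum $1$ so that $\sum_{i\geq2}\epsilon_i(F_{O_i}-F_{O_1})$ converges with all its derivatives.
Each point outside $\Sigma$ lies outside some $\overline{O_i}$, where $VF_{O_i}=1$.
Hence $F=\sum_i\epsilon_iF_{O_i}$ is as required.
\end{proof}

A point of $\T^4\times\R^l$ is \emph{leafwise critical} for a function if it is critical for the restriction of the function to the product of its leaf with $\R^l$.

\begin{prop}\label{prop:nocrit}
Let $Q$ be a nondegenerate indefinite quadratic form on $\R^4$, and let $r>0$.
There is a smooth function $F:\T^4\times\R^4\longrightarrow\R$, equal to $Q(\xi)$ for $|\xi|\geq r$, so that for almost every $\theta$ the function $(x,\xi)\mapsto F(\theta+\iota(x),\xi)$ has no critical point.
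\end{prop}

\begin{proof}
We first work with two variables $(u,v)\in\R^2$ in place of $\xi$.
The function $b(\theta)=\cos2\pi\theta_1+\cos2\pi\theta_2$ has critical set $\Pi$ and critical values $-2,0,2$.
Its gradient $\nabla b$ in $(\theta_1,\theta_2)$ is also its gradient along the leaves.
Define
\[
\delta=|\nabla b|^2+(v-b)^2,\qquad U=1+u+\frac{2u}{\sqrt{u^2+\delta}},\qquad G_0=b+(v-b)\,U.
\]
The function $G_0$ is smooth outside the set $\{u=\delta=0\}$, which is contained in $\Pi\times\Xi$ for
\[
\Xi=\{(0,-2),(0,0),(0,2)\}\subset\R^2.
\]
Since $G_0-v=(v-b)(U-1)$ and $|v-b|\leq\sqrt\delta$, we have
\begin{equation}\label{eq:cont}
|G_0-v|\leq|u|\,(|v|+4).
\end{equation}

Outside $\{u=\delta=0\}$, the function $G_0$ has no leafwise critical point.
Indeed, $\partial_uU\geq1$, so $\partial_uG_0=0$ forces $v=b$.
At such a point $\partial_vG_0=U$, and the gradient along the leaf is $(1-U)\nabla b$.
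If both vanish, then $U=0$ and $\delta=0$.
But then $u\neq0$, and $U=1+u+2\operatorname{sign}(u)$ is not zero.

Next we sweep the singularities away.
Let $s:\R^2\smallsetminus\Xi\longrightarrow[0,\infty)$ be a smooth function that vanishes outside a bounded set and tends to infinity at the points of $\Xi$.
With $\Phi_s$ and $C_k$ as in Lemma \ref{lem:sweep}, put
\[
G(\theta,u,v)=
\begin{cases}
G_0\big(\Phi_{s(u,v)}^{-1}(\theta),u,v\big)&\text{if }(u,v)\notin\Xi,\\
v&\text{if }(u,v)\in\Xi.
\end{cases}
\]
By Eq. (\ref{eq:cont}), $G$ is continuous.
Away from $\T^4\times\Xi$ it is the composition of $G_0$ with a diffeomorphism that preserves the product of each leaf with $\R^2\smallsetminus\Xi$.
Near a point of $\operatorname{int}C_k\times\Xi$ it equals $G_0(\Phi_k^{-1}(\theta),u,v)$, and there $\Phi_k^{-1}(\theta)\notin\Pi$; this follows from parts (1) and (2) of Lemma \ref{lem:sweep}.
Hence $G$ is smooth, and has no leafwise critical point, outside the compact set
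\[
\Sigma=Z\times\Xi,\qquad Z=\T^4\smallsetminus\bigcup_k\operatorname{int}C_k.
\]
Moreover $G(\Sigma)\subset\{-2,0,2\}$.
Apply Lemma \ref{lem:smooth}, taking for $V$ the gradient of $G$ in the variables $(x,u,v)$ divided by its squared norm.
We get a smooth function $F_1$ on $\T^4\times\R^2$ whose leafwise critical points all lie over $Z$, and which equals $G_0$ for large $|(u,v)|$.

It remains to pass to $Q$.
For large $|(u,v)|$, the difference $E=F_1-uv$ equals
\[
v-ub+\frac{2u(v-b)}{\sqrt{u^2+\delta}}.
\]
The last term is a homogeneous function of degree one of $(u,v-b,\nabla b)$, smooth away from the origin.
Hence $E$ has bounded derivatives in $(u,v)$ and grows at most linearly.
Since $Q$ is indefinite, there are linear coordinates $\xi=(u,v,\xi')$ on $\R^4$ in which $Q=uv+Q'(\xi')$, with $Q'$ nondegenerate.
Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball, and put
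\[
F_2=Q+\chi(\xi/\lambda)\,E.
\]
The $\xi$-gradient of the second term is bounded uniformly in $\lambda\geq1$.
So for $\lambda$ large, $F_2$ has no leafwise critical point with $|\xi|\geq\lambda$.
For $|\xi|<\lambda$ we have $F_2=F_1+Q'$, whose leafwise critical points lie over $Z$.
By part (3) of Lemma \ref{lem:sweep}, almost every leaf misses $Z$.
We finish by taking $F(\theta,\xi)=\mu^{-2}F_2(\theta,\mu\xi)$ with $\mu$ large.
\end{proof}

\subsection{The Hamiltonian}\label{sec:transplant}
A function on a torus must have a maximum.
Its time-one map, however, need not remember this: after an additional full turn, a maximum looks like a minimum.
Local changes of the germ at a nondegenerate fixed point are also used in the recent counterexamples to the strong Arnold conjecture on closed manifolds; compare \cite[Lemma 2.3]{jy}.

\begin{theorem}\label{thm:counter}
Let $d\geq3$ and $N=2d+2$.
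There are a smooth function $K$, $1$-periodic in time, and a matrix $A$ with entries in $\{0,1,\sqrt2\}$ and $A\R^{2d}$ dense in $\T^N$, so that $\varphi_\theta$ has no fixed point for almost every $\theta\in\T^N$.
\end{theorem}

\begin{proof}
Let $c$ be a smooth function on $\T^1$ whose only critical points are $0$ and $\frac12$, with
\[
c(s)=c(0)+\tfrac12s^2\qquad\text{and}\qquad c(\tfrac12+s)=c(\tfrac12)-\tfrac12s^2\qquad\text{for }|s|\leq\tfrac15.
\]
Let $\beta$ be a smooth function with $-1\leq\beta'\leq0$, so that $\beta'(\frac12s^2)=-1$ for $|s|\leq\frac1{10}$ and $\beta(\frac12s^2)=0$ for $|s|\geq\frac15$.
For small $\epsilon>0$ define, on $\T^2$,
\[
h(q,p)=\epsilon\big(c(q)+c(p)\big)+(2\pi-2\epsilon)\,\beta\big(\tfrac12|\zeta|^2\big),
\]
where $|\zeta|$ is the distance from $(q,p)$ to the maximum $(\frac12,\frac12)$.
On the disc $|\zeta|\leq\frac15$, the flow of $h$ rotates each circle with angular speed in $[\epsilon,2\pi-\epsilon]$.
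Outside this disc it is the flow of $\epsilon(c(q)+c(p))$, to which Lemma \ref{lem:yorke} applies.
Hence, on the cover $\R^2$, the only orbits of $h$ that close at time one are the critical points, which form the lattice $\frac12\Z^2$.

Let $\zeta=(\zeta_q,\zeta_p)$ be the coordinate centered at a critical point.
For $|\zeta|\leq\frac1{10}$, and up to an additive constant, $h$ equals
\[
\tfrac\epsilon2|\zeta|^2,\qquad\pm\tfrac\epsilon2(\zeta_q^2-\zeta_p^2),\qquad-\pi|\zeta|^2+\tfrac\epsilon2|\zeta|^2
\]
at the minimum, the two saddles and the maximum, respectively.
The term $-\pi|\zeta|^2$ generates one full turn in unit time.
In all cases the remaining term contains a positive square.

Now let $H^0(z_1,z_2)=h(z_1)-h(z_2)$ on $\T^2\times\T^2$.
On the cover $\R^4$, its only orbits that close at time one are the lifts of its $16$ critical points.
Near each critical point $e$, for $\xi=z-e$ with $|\xi|\leq\frac1{10}$, we have
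\[
H^0=\text{const}+I_e(\xi)+\epsilon\,Q_e(\xi).
\]
Here $I_e$ collects the full turns; its flow $\rho^e_t$ consists of rotations that preserve $Q_e$, and $\rho^e_1$ is the identity.
The quadratic form $Q_e$ is nondegenerate and independent of $\epsilon$.
It is indefinite, since it has a positive square coming from $z_1$ and a negative square coming from $z_2$.
Let $F_e$ be given by Proposition \ref{prop:nocrit} for $Q_e$ and $r=\frac1{30}$.

For $(z,\vartheta,w)\in\T^4\times\T^4\times\T^{2d-6}$, define
\[
K(t,z,\vartheta,w)=H^0(z)+\epsilon\,(F_e-Q_e)\big(\vartheta,\rho^e_{-t}\xi\big)\qquad\text{if }|z-e|\leq\tfrac1{10},
\]
and $K=H^0(z)$ outside these $16$ balls.
The added term vanishes for $|\xi|\geq\frac1{30}$, so $K$ is smooth, and it is $1$-periodic in $t$.
On the symplectic product $\R^{2d}=\R^4\times\R^2\times\R^{2d-6}$ let
\[
A(z,x,w)=(z,\iota(x),w).
\]
This map has dense image in $\T^N$.
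The first and last components of the phase only translate $z$ and $w$, so it is enough to consider phases $(0,\vartheta,0)$.
For almost every $\vartheta$, none of the $16$ functions
\[
f_e(x,\xi)=F_e(\vartheta+\iota(x),\xi)
\]
has a critical point.
Choose $\epsilon$ so small that, on $\{|\xi|\leq\frac1{10}\}$ and for all $\vartheta$, the Hamiltonian vector field of each $\epsilon f_e$ has norm less than $\frac1{30}$ and Lipschitz constant less than $1$.
This is possible because the $F_e$ do not depend on $\epsilon$.

Fix $\vartheta$ as above, and suppose that an orbit $(z(t),x(t),w(t))$ closes at time one.
If $z(t)$ always stays at distance more than $\frac1{30}$ from the critical points of $H^0$, then it is an orbit of $H^0$ that closes at time one.
It is then one of those critical points, which is absurd.
So at some time $|z(t)-e|\leq\frac1{30}$, for a lift $e$ of a critical point.
As long as $|z-e|\leq\frac1{10}$, the Hamiltonian is
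\[
\text{const}+I_e(\xi)+\epsilon f_e(x,\rho^e_{-t}\xi),
\]
and hence the curve $\gamma(t)=\big(x(t),\rho^e_{-t}(z(t)-e)\big)$ is an orbit of the autonomous Hamiltonian $\epsilon f_e$.
Its speed is less than $\frac1{30}$, so $|z(t)-e|<\frac1{10}$ throughout $[0,1]$.
Since $\rho_1^e$ is the identity, $\gamma(0)=\gamma(1)$.
By Lemma \ref{lem:yorke} the curve $\gamma$ is constant, and is therefore a critical point of $f_e$.
This contradiction completes the proof.
\end{proof}

By Remark \ref{rmk:mean}, these maps satisfy the hypotheses of the random Arnold conjecture.
Because of the full turn the Hamiltonian is not small and the maps are not twists, so they lie outside the scope of the theorems in \cite{pr2}.

\end{document}
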